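# Federated Differentially Private Two-Sample Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two populations are to be compared, and the sample from each is spread over servers that must each protect their own records. We determine the minimax separation radius up to constant factors, for arbitrary server sizes and privacy levels matched across the two populations. The results cover discrete distributions and Sobolev densities, under non-interactive, shared-randomness and fully interactive protocols. The three answers are given by norms of a single sequence attached to the network. Under local privacy, the two-sample and goodness-of-fit rates agree. We show that this fails once servers hold many records: even with one server per population, the problem can be polynomially harder than both goodness-of-fit testing and centrally private two-sample testing. The lower bounds rest on a correlation inequality for interactive private protocols and on a decoding argument. The upper bounds are attained by permutation tests using at most two rounds. The same tools settle discrete two-sample testing under user-level local privacy.

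## 1 Introduction

### 1.1 Background

Institutions often need to know whether their populations differ, but cannot pool their records. Under differential privacy (Dwork et al., 2006), this question is understood at two extremes. In the *central* model one curator sees everything, and optimal tests are known for discrete distributions (Zhang, 2021) and Hölder densities (Kim, 2026). In the *local* model each individual privatises one record. Mun, Kwak and Kim (2024) and Kent, Berrett and Yu (2025) obtained the local rates, and the latter showed that interaction improves them. Canonne and Sun (2023) let the privacy level differ between the samples.

In *federated* differential privacy, each server is trusted with its own records only. Cai, Chakraborty and Vuursteen (2024a) found the goodness-of-fit rates in Gaussian white noise, up to logarithms, for equal servers sending one message each. Kent et al. (2025) end by proposing federated testing as a next step, to be approached by combining local and central strategies. To our knowledge the two-sample rates were unknown, even for two servers.

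Existing methods meet a basic obstacle here. The local lower bounds come from a reduction to goodness of fit. A server with many records can test a known null by itself, but it cannot compare its population with one it has never seen. The reduction misses this difficulty.

Related obstacles arise in two-party problems. Examples are private inner products (McGregor et al., 2010), the communication cost of closeness testing (Andoni et al., 2019) and of estimating correlations (Hadar et al., 2019), vertically federated regression (Auddy et al., 2026), and private comparison of two datasets (Haghifam et al., 2026).

### 1.2 Contributions

1. We find the $L_1$-separation radius for distributions on $d$ points, for every design and all three classes of protocol (Section 4). It is governed by a sequence $\lambda$ that we call the *spectrum* of the design. For unequal servers, the three rates can all differ polynomially.
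2. We give two lower-bound tools that use the composite null (Section 3). One of them allows servers to speak any number of times, in any order, reusing their records.
3. We obtain the corresponding rates for Sobolev densities (Section 5). With one record per server, these remove the logarithmic gaps in the sample size left by Kent et al. (2025).
4. We find the optimal number of users under user-level local privacy (Section 6).

| Setting | Non-interactive | Shared randomness | Interactive |
|---|---|---|---|
| Discrete, any design | $d^{3/2}/\lVert\lambda\rVert_1$ | $d/\lVert\lambda\rVert_2$ | $d/(\lVert\lambda\rVert_1\lVert\lambda\rVert_\infty)^{1/2}$ |
| Discrete, equal servers | $\frac{d^{1/2}}{n}+\frac{d^{3/2}}{nb}$ | $\frac{d^{1/2}}{n}+\frac{d}{n\bar b}$ | as for shared randomness |
| Sobolev, equal servers | $n^{-\frac{4s}{4s+D}}+(nb)^{-\frac{4s}{4s+3D}}$ | $n^{-\frac{4s}{4s+D}}+(n\bar b)^{-\frac{2s}{2s+D}}$ | as for shared randomness |

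*Table 1. Squared separation radii, up to constants and capped at one. Equal servers hold $m$ records each at privacy level $\varepsilon$, with $n$ records per population. Here $b=m\varepsilon^2$ and $\bar b=b\wedge b^{1/2}$. Densities have smoothness $s$ in dimension $D$.*

### 1.3 Notation

We write $[n]=\{1,\dots,n\}$, and $\wedge,\vee$ for minimum and maximum. For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_F$ are the Frobenius product and norm, $\preceq$ is the semidefinite order, and $\mathrm{Id}$ is the identity. The projection onto $[-1,1]$ is $\Pi$. Positive constants $c,C$ may change between appearances and are absolute unless stated otherwise. The error probabilities $\alpha,\beta>0$ satisfy $\alpha+\beta\le1/2$, and
$$\ell=\lceil32\log\{1/(\alpha\wedge\beta)\}\rceil .$$

## 2 Problem Setup

### 2.1 Federated Differential Privacy with Two Samples

A *design* is a list $(m_i,\varepsilon_i)_{i\in[N]}$ with $m_i\in\mathbb N$ and $\varepsilon_i\in(0,1]$. For each $i$, one server holds $m_i$ records from $P_X$ and another holds $m_i$ records from $P_Y$. All records are independent. We call the two sets of servers the *arms*.

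Servers write on a public board and may use a public random seed. The transcript $Z$ consists of the seed and all messages. Collecting the factors contributed by each server, the density of $Z$ given the data, with respect to a fixed measure $\nu$, takes the form
$$\prod_{i=1}^Nq_i^X(z,x_i)\,q_i^Y(z,y_i).\tag{1}$$
Privacy of the whole transcript means that both factors with index $i$ satisfy
$$q_i(z,x)\le e^{\varepsilon_i}q_i(z,x')\quad\text{whenever }x,x'\text{ differ in one record}.\tag{2}$$

We take (1) and (2) as the definition of an *interactive* (I) protocol. In a *shared-randomness* (SR) protocol, each server sends one message that depends only on its records, its own randomness and the seed. A *non-interactive* (NI) protocol is an SR protocol without a seed. Local privacy is the case $m_i\equiv1$.

### 2.2 The Spectrum of a Design

Put $b_i=m_i\varepsilon_i^2$ and
$$\Lambda(K)=\sum_{i=1}^Nm_i(b_i\wedge K),\qquad\lambda_K=\Lambda(K)-\Lambda(K-1).$$
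Server $i$ can release a histogram with about $b_i$ cells before privacy noise exceeds sampling noise. Thus $\lambda_K$ roughly counts the records held by servers that can afford $K$ cells.

The sequence $\lambda$ is non-increasing. With norms taken over its first $d$ entries, so that $\|\lambda\|_1=\Lambda(d)$ and $\|\lambda\|_\infty=\Lambda(1)$, define
$$\Psi_{\rm NI}(d)=\frac{d^{3/2}}{\|\lambda\|_1},\qquad\Psi_{\rm SR}(d)=\frac d{\|\lambda\|_2},\qquad\Psi_{\rm I}(d)=\frac d{(\|\lambda\|_1\|\lambda\|_\infty)^{1/2}}.$$
These satisfy $\Psi_{\rm NI}\ge\Psi_{\rm SR}\ge\Psi_{\rm I}\ge d^{1/2}/\Lambda(1)$.

### 2.3 Permutation Tests

We divide the records into disjoint *batches* with a common design. A server may act as several smaller servers on disjoint records, and this preserves (2).

From separate batches we compute independent statistics $W_1,\dots,W_\ell$. Each changes sign when the arm labels in its last batch are exchanged, so each is symmetric when $P_X=P_Y$. We reject when
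$$2^{-\ell}\sum_{j\ge J}\binom\ell j\le\alpha,\qquad J=\#\{f:W_f>0\}.\tag{3}$$
This is the permutation test for these label exchanges, and it has level $\alpha$ at every sample size.

### 2.4 Federated Two-Sample Testing

Fix a class of distributions, a distance, and $\star\in\{\mathrm{NI},\mathrm{SR},\mathrm I\}$. A separation $\rho$ is *detectable* if some protocol of type $\star$ and some test have the following two properties:

- the type-I error is at most $\alpha$ whenever $P_X=P_Y$;
- the type-II error is at most $\beta$ whenever $P_X$ and $P_Y$ are at distance at least $\rho$.

The minimax separation radius $\rho_\star^*$ is the infimum of the detectable separations.

## 3 Bounds on Separation Radii

### 3.1 Upper Bounds on Separation Radii

The following reduces each upper bound to the analysis of one statistic computed from at most four batches. It is proved in Appendix A.

**Proposition 1.** *(i) If $\Lambda(1)\ge256\ell^2$, the records contain $4\ell$ batches with a common design whose rate functions are at most $128\ell^2\Psi_\star(d)$, for all $d$ and $\star$.*

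*(ii) If $\mathbb P(W_f>0)\ge3/4$ for every $f$, the test (3) has type-II error at most $\beta$.*

If instead $\Lambda(1)<256\ell^2$, then $\ell^2\Psi_\star\ge1/256$. The upper bounds in Sections 4 and 5 then hold trivially, because the distances are bounded.

### 3.2 Lower Bounds on Separation Radii

We compare two experiments. In the first, both arms receive the same random distribution. In the second, they receive independent copies of it. Each arm alone looks the same in both, so a protocol must detect a correlation between the arms. Our first tool limits how much correlation it can expose.

Let the sample space be finite. Let $\psi_X,\psi_Y$ be $\mathbb R^k$-valued functions with mean zero and identity covariance under $P_X,P_Y$ respectively. Put $S_X=\mathbb E[\sum_{i,r}\psi_X(X_{ir})\mid Z]$ and define $S_Y$ likewise.

**Proposition 2.** *For every interactive protocol and every fixed diagonal matrix $M$ with entries in $[-1,1]$,*
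$$\mathbb E\|S_X\|_2^2\le4\Lambda(k),\qquad\mathbb E(S_X^TMS_Y)^2\le260\,\Lambda(1)\Lambda(k).$$
*For shared-randomness protocols, $\mathbb E(S_X^TMS_Y)^2\le16\sum_{K\le k}\lambda_K^2$.*

Trace bounds like the first are known (Cai et al., 2024b), and the second is the new ingredient. It is in the spirit of the bound of Hadar et al. (2019) on communication. The proof uses a second-order identity together with the pinning argument of Montanari (2008) and Raghavendra and Tan (2012).

Our second tool shows that repeated runs of a non-interactive test can identify a distribution.

**Proposition 3.** *Suppose a non-interactive protocol detects separation $\rho$ on a family $\{P_\theta\}$. Let $\mu$ be a prior giving mass at most $e^{-h}$ to every open ball of radius $\rho$ centred in the family. Suppose that the messages of either arm, run on $P_\theta$, have mutual information at most $\iota$ with $\theta\sim\mu$. Then*
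$$\iota(64\iota+42)\ge h/2-\log2 .$$

This is a statistical form of the square-root bound for equality with simultaneous messages (Babai and Kimmel, 1997; Chakrabarti et al., 2001).

We apply both tools to the family of Paninski (2008),
$$p_\theta(j,\sigma)=\frac{1+\sigma\theta_j}{2k},\qquad(j,\sigma)\in[k]\times\{-1,1\}.$$

**Proposition 4.** *There is $c>0$ with the following property. If $k\ge1$, $0<\gamma\le1/2$ and $\gamma^2\le c\Psi_\star(k)$, then no protocol of type $\star$ detects $L_1$-separation $c\gamma$ on $\{p_\theta:\theta\in[-\gamma,\gamma]^k\}$.*

These three results are proved in Appendix B.

## 4 Discrete Case

Let $P_X,P_Y$ be arbitrary distributions on $[d]$, where $d\ge2$. Write $p_X,p_Y$ for their probability vectors and $\Delta=p_X-p_Y$, and measure separation by $\|\Delta\|_1$.

**Theorem 5.** *For every design and every $\star\in\{\mathrm{NI},\mathrm{SR},\mathrm I\}$,*
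$$c\,\{1\wedge\Psi_\star(d)\}^{1/2}\le\rho_\star^*\le C\ell\,\{1\wedge\Psi_\star(d)\}^{1/2}.$$

The lower bounds are proved in Appendix B and the upper bounds in Appendix C.

For equal servers, $\Lambda(K)=n(b\wedge K)$, which gives the second row of Table 1. Taking $m=1$ recovers the $L_1$ rates of Kent et al. (2025).

With one server per population, the number of records needed to detect separation $\rho$ interactively is of order
$$\frac{d^{1/2}}{\rho^2}+\frac{d^{2/3}}{\rho^{4/3}\varepsilon^{2/3}}+\frac{d^{1/2}}{\rho\varepsilon}.$$
Take $\rho$ to be a small constant and $\varepsilon\le1/d$. This is then of order $d^{1/2}/\varepsilon$. By contrast, order $1/\varepsilon$ records suffice for goodness of fit (Acharya et al., 2018), and also for two-sample testing by a single curator (Zhang, 2021). No amount of interaction closes the gap.

For equal servers, interaction adds nothing to shared randomness. For unequal servers it can help. Let every $\varepsilon_i$ equal one, and give each arm one server with $m\ge d$ records and $\lceil md^{3/4}\rceil$ servers with one record each. Then $\Psi_{\rm NI},\Psi_{\rm SR},\Psi_{\rm I}$ are of order $d^{1/2}/m$, $d^{1/4}/m$ and $d^{1/8}/m$.

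**Remark 1 (Unmatched arms).** A server may discard records or lower its privacy parameter. So Theorem 5, and Theorem 6 below, also cover arms whose servers can be paired with sizes and privacy levels agreeing up to constant factors.

**Remark 2 (Approximate privacy).** Theorem 5 remains true under $(\varepsilon_i,\delta_i)$-differential privacy with $\delta_i\le\varepsilon_i^2/d$. In the interactive case we show this for protocols that query fixed disjoint sets of records once each, in a fixed order. See Appendix B.4.

### 4.1 Testing Procedure (Non-Interactive and Shared Randomness)

From here on, $m_i,\varepsilon_i,b_i$ and $\Lambda$ refer to the design of one batch.

A *query* consists of a group $G$ of server pairs, a partition of $[d]$ into $K$ blocks $B_1,\dots,B_K$ of size at most $2d/K$, and a vector $u\in[-1,1]^d$. Let $g(x)\in\mathbb R^K$ equal $u_x$ in the coordinate of the block containing $x$, and zero elsewhere. Each server in $G$ publishes the sum of $g$ over its records, plus $2/\varepsilon_i$ times a vector of independent standard Laplace variables. This satisfies (2).

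Put
$$w_i=b_i\wedge K,\qquad\Lambda_G=\sum_{i\in G}m_iw_i,\qquad L_G=K\wedge\Lambda_G^{1/2}.$$
Let $\hat g_X$ and $\hat g_Y$ be the sums of each arm's messages, weighted by $w_i/\Lambda_G$. The statistic is built as follows.

1. For NI, use one group containing all servers, with $K_G=d$ and $u\equiv1$. For SR, group the servers by $K_G$, the largest power of two not exceeding $1\vee(b_i\wedge d)$, and draw $u$ uniformly from $[-1,1]^d$ using the seed.
2. On batch 1, query each group with weights identically one. Put $\hat r_G=\hat g_X+\hat g_Y$ and $\omega_{Gk}=1+L_G|\hat r_{Gk}|$.
3. On batches 2 and 3, query each group with weights $u$. This gives two copies $\hat\delta_G,\hat\delta'_G$ of $\hat g_X-\hat g_Y$.
4. With $c_G=\Lambda_G^2/K_G$, return
$$W=\sum_Gc_G\sum_{k\le K_G}\hat\delta_{Gk}\hat\delta'_{Gk}/\omega_{Gk}.$$

All messages are sent simultaneously. The weights $\omega$ damp heavy cells, as in Chan et al. (2014). Random compression of the alphabet goes back to Acharya et al. (2019).

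### 4.2 Testing Procedure (Interactive)

1. On batches 1 and 2, run the non-interactive query. This gives weights $\omega_j$ from batch 1 and an estimate $\hat\Delta$ of $\Delta$ from batch 2.
2. Put $\tau_j=100\,\omega_j\Lambda(d)^{-1/2}$. Draw $u$ uniformly from $[-1,1]^d$, and publish $\tilde u_j=\{\Pi(\hat\Delta_j/\tau_j)+u_j\}/2$.
3. On batches 3 and 4, query all servers with $K=1$ and weights $\tilde u$. This gives two estimates $\hat\delta,\hat\delta'$ of $\langle\tilde u,\Delta\rangle$.
4. Return $W=\hat\delta\hat\delta'$.

The use of a clipped pilot estimate is due to Berrett and Butucea (2020), and its analysis by negative association to Kent et al. (2025). We control the clipping bias by symmetry between the arms, so no normal approximation is needed.

## 5 Continuous Case

Fix $s,R>0$ and $D\in\mathbb N$. Consider densities on $[0,1]^D$ whose Fourier coefficients satisfy $\sum_{l\in\mathbb Z^D}\|l\|_2^{2s}|\hat f_l|^2\le R^2$. Define
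$$\varrho_\star^2=\max_{k\in\mathbb N}\,\{k^{-2s}\wedge\Psi_\star(k^D)\}.$$

**Theorem 6.** *For every design and every $\star$, the $L_1$-separation radius satisfies $c\varrho_\star\le\rho_\star^*\le C\ell\varrho_\star$, where $c,C$ depend only on $s,R,D$. The same holds in $L_p$ for all $p\in[1,2]$ when $\star\in\{\mathrm{NI},\mathrm{SR}\}$, and also when $\star=\mathrm I$ and the servers are equal.*

The proof is in Appendix D. For equal servers, balancing the two terms gives the last row of Table 1.

With one server per population and $\varepsilon=m^{-1/2}$, the interactive radius is $m^{-s/(2s+D)}$, which is the rate for *estimating* a density. A single curator with the same $\varepsilon$ attains the non-private testing rate $m^{-2s/(4s+D)}$ for Hölder densities with $s\ge D/4$ (Kim, 2026).

**Remark 3 (Comparisons with Cai et al., 2024a).** Their federated goodness-of-fit rates involve a minimum of two expressions. For $D=1$, our equal-server rates are what remains when the expression for their "low privacy-budget" regimes is deleted. Those regimes have no two-sample counterpart, even with interaction.

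## 6 User-Level Privacy

Now let each arm have $N$ users with $m$ records each. Require (2), at level $\varepsilon\in(0,1]$, for *all* pairs $x,x'$. Uniformity testing in this model is studied by Canonne et al. (2025).

**Theorem 7.** *Fix $\alpha,\beta$, and let $d\ge2$ and $0<\rho\le c$. The least $N$ for which $L_1$-separation $\rho$ is detectable on $[d]$ is of order*
$$\frac1{\varepsilon^2}\Big[\{d\log(1/\rho)\}^{1/2}+\frac{d^{3/2}}{m\rho^2}\Big]\ \text{ for NI},\qquad\frac1{\varepsilon^2}\Big[1+\frac d{m\rho^2}\Big]\ \text{ for SR and I}.$$

The proof is in Appendix E. Without a seed, the radius does not tend to zero as $m\to\infty$ with $N$ fixed. This parallels the phase transition for estimation in Kent, Berrett and Yu (2024). Here a shared seed removes it.

## 7 Conclusion

The agreement between two-sample and goodness-of-fit testing under local privacy depends on each party holding one record. In a federation, the cost of comparing two unknown distributions is described by the spectrum of the network, and it stays above the central cost even with two servers.

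Our results do not cover strongly unbalanced arms, or servers holding records from both populations. In both cases server-level tests can become useful again, and we expect further regimes. The optimal dependence on $\alpha,\beta$ is also open, as is approximate privacy with unrestricted reuse of records.

## References

- Acharya, Canonne, Freitag and Tyagi (2019). Test without trust: optimal locally private distribution testing. *AISTATS*.
- Acharya, Sun and Zhang (2018). Differentially private testing of identity and closeness of discrete distributions. *NeurIPS*.
- Andoni, Malkin and Nosatzki (2019). Two party distribution testing: communication and security. *ICALP*.
- Arias-Castro, Pelletier and Saligrama (2018). Remember the curse of dimensionality. *J. Nonparametr. Stat.*
- Auddy, Cai and Chakraborty (2026). Interaction and minimax rates in differentially private vertical federated linear regression. arXiv:2612.06230.
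- Babai and Kimmel (1997). Randomized simultaneous messages. *CCC*.
- Ball (1986). Cube slicing in $\mathbb R^n$. *Proc. Amer. Math. Soc.*
- Berrett and Butucea (2020). Locally private non-asymptotic testing of discrete distributions is faster using interactive mechanisms. *NeurIPS*.
- Cai, Chakraborty and Vuursteen (2024a). Federated nonparametric hypothesis testing with differential privacy constraints. arXiv:2406.06749.
- Cai, Chakraborty and Vuursteen (2024b). Optimal federated learning for nonparametric regression with heterogeneous distributed differential privacy constraints. arXiv:2406.06755.
- Canonne, Gentle and Singhal (2025). Uniformity testing under user-level local privacy. arXiv:2510.18379.
- Canonne and Sun (2023). Private distribution testing with heterogeneous constraints. arXiv:2309.06068.
- Chakrabarti, Shi, Wirth and Yao (2001). Informational complexity and the direct sum problem for simultaneous message complexity. *FOCS*.
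- Chan, Diakonikolas, Valiant and Valiant (2014). Optimal algorithms for testing closeness of discrete distributions. *SODA*.
- Dwork, McSherry, Nissim and Smith (2006). Calibrating noise to sensitivity in private data analysis. *TCC*.
- Gross (1975). Logarithmic Sobolev inequalities. *Amer. J. Math.*
- Hadar, Liu, Polyanskiy and Shayevitz (2019). Communication complexity of estimating correlations. *STOC*.
- Haghifam, Patel, Blum, Fanti and Ziani (2026). Should we combine our data? arXiv:2611.03599.
- Houdré and Pérez-Abreu (1995). Covariance identities and inequalities for functionals on Wiener and Poisson spaces. *Ann. Probab.*
- Joag-Dev and Proschan (1983). Negative association of random variables with applications. *Ann. Statist.*
- Kent, Berrett and Yu (2024). Rate optimality and phase transition for user-level local differential privacy. arXiv:2405.11923.
- Kent, Berrett and Yu (2025). Locally differentially private two-sample testing. arXiv:2505.24811.
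- Kim (2026). Sharp minimax rates for smooth two-sample testing under central differential privacy. arXiv:2607.23974.
- McGregor, Mironov, Pitassi, Reingold, Talwar and Vadhan (2010). The limits of two-party differential privacy. *FOCS*.
- Montanari (2008). Estimating random variables from random sparse observations. *Eur. Trans. Telecommun.*
- Mun, Kwak and Kim (2024). Minimax optimal two-sample testing under local differential privacy. arXiv:2411.09064.
- Paninski (2008). A coincidence-based test for uniformity given very sparsely sampled discrete data. *IEEE Trans. Inform. Theory*.
- Raghavendra and Tan (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. *SODA*.
- Vershynin (2018). *High-Dimensional Probability*. Cambridge University Press.
- Zhang (2021). *Statistical Inference in the Differential Privacy Model*. PhD thesis, Cornell University.

# Appendices

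Appendix A proves Proposition 1, and Appendix B contains the lower bounds. Appendix C analyses the discrete procedures. Appendices D and E treat densities and user-level privacy. Appendix F collects four standard facts used throughout, as Lemma 10.

## A Separation Criteria

*Proof of Proposition 1.* (i) Let $n=4\ell$, and divide both arms in the same way. A server with $m_i\ge n$ gives $\lfloor m_i/n\rfloor\ge m_i/(2n)$ records to each batch. Each part keeps at least a fraction $1/(4n^2)$ of that server's contribution to $\Lambda(K)$.

The remaining servers contribute at most $nE$ to $\Lambda(K)$, where $E$ is the sum of their $b_i$. Treat each of their records as a separate server, with privacy level rounded down to a power of two. Share the records at each level equally among the batches, discarding remainders. Each batch receives a contribution of at least $E/(4n)-\sum_{j\ge0}4^{-j}$.

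The batch design therefore satisfies
$$\Lambda'(K)\ge\Lambda(K)/(4n^2)-2\ge\Lambda(K)/(8n^2)\qquad\text{for all }K\ge1 .$$
This gives the claim for NI and I. For SR, apply Lemma 10(a).

(ii) By Hoeffding's inequality, $J\ge5\ell/8$ makes the left side of (3) at most $e^{-\ell/32}\le\alpha$. By the same inequality, $\mathbb P(J<5\ell/8)\le e^{-\ell/32}\le\beta$. ∎

## B Lower Bounds

### B.1 Proof of Proposition 2

Consider one server with $m$ records from $P$, privacy level $\varepsilon$ and function $\psi$. Put
$$b=m\varepsilon^2,\quad a=m(b\wedge1),\quad t=m(b\wedge k),\quad\xi=\sum_r\psi(X_r),\quad S=\mathbb E[\xi\mid Z].$$
By (1), different servers' records are conditionally independent given $Z$. This server's records have conditional law proportional to $q(Z,\cdot)P^{\otimes m}$, and we write $\tilde{\mathbb E}$ for expectation under that law.

By (2), the law of one record, given $Z$ and any set of the other records, has density in $[e^{-\varepsilon},e^\varepsilon]$ relative to $P$. Under any such law,
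$$\|\mathbb E\psi\|_2\le e^\varepsilon-1\le2\varepsilon,\qquad\mathbb E\psi\psi^T\preceq e\,\mathrm{Id},\tag{4}$$
the first by Bessel's inequality. Hence $\|S\|_2^2\le4mb$. Also $\mathbb ESS^T\preceq\mathbb E\xi\xi^T=m\,\mathrm{Id}$, so $\mathbb E\|S\|_2^2\le4t$.

**Lemma 8.** *There is a symmetric matrix $H$, a function of the server's records with $\mathbb EH=0$, such that $SS^T-\tilde{\mathbb E}H=U-V$, where*
$$U\preceq10a\,\mathrm{Id},\qquad\|U\|_F\le10(at)^{1/2},\qquad V\succeq0,\qquad\mathbb E\operatorname{tr}V\le4t .$$

*Proof.* If $b\le1$, take $H=0$, $U=SS^T$ and $V=0$. If $b>k$, take $H=\xi\xi^T-m\,\mathrm{Id}$, $U=m\,\mathrm{Id}$ and $V=\operatorname{Cov}(\xi\mid Z)$.

Now let $1<b\le k$, so that $m\ge2$, $a=m$ and $t=mb$. Take
$$H=\sum_{r\ne r'}\psi(X_r)\psi(X_{r'})^T .$$
Averaging $q(Z,\cdot)$ over permutations of the records preserves (2), $S$ and $\tilde{\mathbb E}H$. We may therefore assume that the records are exchangeable under $\tilde{\mathbb E}$.

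Let $\mathcal F_j=\sigma(X_1,\dots,X_j)$ and $\mu_j=\tilde{\mathbb E}[\psi(X_m)\mid\mathcal F_j]$ for $j<m$. By (4), this martingale has norm at most $2\varepsilon$. Its increments are orthogonal and $\lfloor m/2\rfloor\ge m/3$, so some $j<\lfloor m/2\rfloor$ satisfies
$$\tilde{\mathbb E}\|\mu_{j+1}-\mu_j\|_2^2\le12\varepsilon^2/m .$$

Let $C_j$ be the cross-covariance matrix of $\psi(X_m)$ and $\psi(X_{j+1})$ given $\mathcal F_j$. It is symmetric by exchangeability, and
$$C_j=\tilde{\mathbb E}[(\mu_{j+1}-\mu_j)\psi(X_{j+1})^T\mid\mathcal F_j].$$
Applying Cauchy–Schwarz and (4) to each row gives $\|C_j\|_F^2\le e\,\tilde{\mathbb E}[\|\mu_{j+1}-\mu_j\|_2^2\mid\mathcal F_j]$. Thus $F=\tilde{\mathbb E}C_j$ satisfies $\|F\|_F\le6\varepsilon m^{-1/2}$.

The conditional covariance of $\sum_{r>j}\psi(X_r)$ given $\mathcal F_j$ is positive semidefinite. With (4), this gives $e\,\mathrm{Id}+(m-j-1)C_j\succeq0$. Since $m-j-1\ge m/2$, we get $F\succeq-(2e/m)\mathrm{Id}$.

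Finally, $S=m\mu_0$ and $\tilde{\mathbb E}H=m(m-1)(F+\tilde{\mathbb E}\mu_j\mu_j^T)$. The decomposition therefore holds with
$$U=m\mu_0\mu_0^T-m(m-1)F,\qquad V=m(m-1)\,\tilde{\mathbb E}(\mu_j-\mu_0)(\mu_j-\mu_0)^T .$$
These satisfy $U\preceq(4+2e)m\,\mathrm{Id}$, $\|U\|_F\le10m^{3/2}\varepsilon=10(at)^{1/2}$, and $\operatorname{tr}V\le4m^2\varepsilon^2=4t$. ∎

**Interactive protocols.** Write $A=\Lambda(1)=\sum_ia_i$ and $T=\Lambda(k)=\sum_it_i$. For distinct servers, conditional independence gives $\mathbb E\langle S_i,S_{i'}\rangle=\mathbb E\langle\xi_i,\xi_{i'}\rangle=0$. Hence $\mathbb E\|S_X\|_2^2\le4T$, and likewise for $S_Y$.

Summing over the $X$-arm, define
$$H_X=\sum_iH_i+\sum_{i\ne i'}\xi_i\xi_{i'}^T,\qquad U_X=\sum_iU_i,\qquad V_X=\sum_iV_i,\qquad R_X=U_X-V_X .$$
Then $\mathbb EH_X=0$ and $\mathbb E[H_X\mid Z]=S_XS_X^T-R_X$. By Lemma 8 and Cauchy–Schwarz,
$$R_X\preceq U_X\preceq10A\,\mathrm{Id},\qquad\|U_X\|_F\le10(AT)^{1/2},\qquad\mathbb E\operatorname{tr}V_X\le4T .$$
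Define the same objects for the $Y$-arm.

The arms are independent, and they remain independent given $Z$. Therefore
$$0=\mathbb E\langle H_X,MH_YM\rangle=\mathbb E\langle S_XS_X^T-R_X,\;M(S_YS_Y^T-R_Y)M\rangle .$$
Expanding,
$$\mathbb E(S_X^TMS_Y)^2=\mathbb E\big[S_X^TMR_YMS_X+S_Y^TMR_XMS_Y-\langle R_X,MR_YM\rangle\big].$$
The first two terms contribute at most $40AT$ each. Since $\langle V_X,MV_YM\rangle\ge0$,
$$-\langle R_X,MR_YM\rangle\le\|U_X\|_F\|U_Y\|_F+10A(\operatorname{tr}V_X+\operatorname{tr}V_Y),$$
which has expectation at most $180AT$. The total is $260AT$.

**Shared-randomness protocols.** Condition on the seed. The $S_i$ are then independent and centred, with covariances $J_i\preceq m_i\mathrm{Id}$ of trace at most $4m_ib_i$. So the $K$ largest eigenvalues of $J_X=\sum_iJ_i$ sum to at most $4\Lambda(K)$.

By Lemma 10(a), $\|J_X\|_F^2\le16\sum_{K\le k}\lambda_K^2$, and likewise for $J_Y$. The result follows because the conditional second moment is $\operatorname{tr}(J_XMJ_YM)\le\|J_X\|_F\|J_Y\|_F$. ∎

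### B.2 Proof of Proposition 3

Let $Q_\theta^X,Q_\theta^Y$ be the laws of the two arms' messages, and put $\bar Q=\int Q_\theta^Y\,d\mu$. Let $\phi(x,y)\in[0,1]$ be the probability of rejection given messages $x,y$, and let $\Phi(\theta,\theta')$ be its mean under $Q_\theta^X\otimes Q_{\theta'}^Y$. By Markov's inequality, the set $\mathcal G=\{\theta:\mathrm{KL}(Q_\theta^Y\|\bar Q)\le4\iota\}$ has prior mass at least $3/4$.

Draw $\theta\sim\mu$, and then $x_1,\dots,x_n$ independently from $Q_\theta^X$, where $n=\lceil64\iota+41\rceil$. Put
$$\hat\phi(y)=\frac1n\sum_j\phi(x_j,y),\qquad\eta(y)=\hat\phi(y)-\int\phi(x,y)\,dQ_\theta^X(x).$$
Integrating Hoeffding's bound gives $\mathbb E\exp\{n\eta(y)^2\}\le3$ for each $y$. So $\int\exp(n\eta^2)\,d\bar Q\le12$ with probability at least $3/4$.

On this event, the Donsker–Varadhan inequality shows that, simultaneously for all $\theta'\in\mathcal G$,
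$$\Big\{\int\hat\phi\,dQ_{\theta'}^Y-\Phi(\theta,\theta')\Big\}^2\le\int\eta^2\,dQ_{\theta'}^Y\le\frac{4\iota+\log12}n<\frac1{16}.$$

Let $\hat{\mathcal G}=\{\theta'\in\mathcal G:\int\hat\phi\,dQ_{\theta'}^Y<\alpha+1/4\}$, which is a function of $x_1,\dots,x_n$. We have $\Phi(\theta,\theta)\le\alpha$, while $\Phi(\theta,\theta')\ge\alpha+1/2$ at distance $\rho$ or more. Hence the event
$$\{\theta\in\hat{\mathcal G},\ \mu(\hat{\mathcal G})\le e^{-h}\}$$
has probability at least $1/2$.

If $\theta$ were independent of the $x_j$, this event would have probability at most $e^{-h}$. By data processing, the mutual information between $\theta$ and $(x_1,\dots,x_n)$ is therefore at least $h/2-\log2$. It is also at most $n\iota$. ∎

### B.3 Proof of Proposition 4 and the Lower Bound in Theorem 5

Let $g$ be standard Gaussian in $\mathbb R^k$, and put $\theta_j=\gamma\sin g_j$. Note that $\|p_\theta-p_{\theta'}\|_1=\|\theta-\theta'\|_1/k$.

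Since $\sin g_1$ has no atoms, there is $c_0>0$ with $\sup_x\mathbb E\exp(-|\sin g_1-x|/c_0)\le e^{-5}$. Chernoff's bound then gives, for every $\theta'$,
$$\mathbb P(\|p_\theta-p_{\theta'}\|_1\le c_0\gamma)\le e^{-4k}.\tag{5}$$

By (1), when the arms have parameters $g$ and $g'$, the transcript has density $F_z(g)G_z(g')$. Here $F_z$ and $G_z$ are polynomials in the corresponding $\theta$.

The functions $\psi_j=\{k(1-\theta_j^2)\}^{1/2}\,\partial_{\theta_j}\log p_\theta$ are centred and orthonormal under $p_\theta$. With this choice of $\psi$,
$$\nabla F_z(g)=F_z(g)\,M_gS_X,\qquad M_g=\operatorname{diag}\Big(\frac{\gamma\cos g_j}{\{k(1-\theta_j^2)\}^{1/2}}\Big),\qquad M_g^2\preceq\frac{4\gamma^2}{3k}\mathrm{Id},\tag{6}$$
and likewise for $G_z$.

**Interactive and shared-randomness protocols.** Let $g'$ be an independent copy of $g$, and put $g_v=vg+(1-v^2)^{1/2}g'$. The Gaussian covariance identity (Houdré and Pérez-Abreu, 1995) states that
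$$\mathbb EF_z(g)G_z(g)-\mathbb EF_z(g)G_z(g')=\int_0^1\mathbb E\langle\nabla F_z(g),\nabla G_z(g_v)\rangle\,dv .$$
The left side is the difference between the transcript densities under the null mixture and under the independent mixture.

Take absolute values, integrate over $z$, and apply (6). Proposition 2, applied for each fixed $(g,g_v)$, bounds the total variation distance between the mixtures by
$$\frac12\cdot\frac{4\gamma^2}{3k}\cdot\frac{260^{1/2}\,k}{\Psi_\star(k)}\le\frac{11\gamma^2}{\Psi_\star(k)} .$$
By (5), detecting separation $c_0\gamma$ requires this distance to be at least $1-\alpha-\beta-e^{-4}>0.4$. That is impossible when $\gamma^2\le c\Psi_\star(k)$ with $c$ small.

**Non-interactive protocols.** Now take $F_z(g)$ to be the density of the $X$-arm's messages alone. Their mutual information with $g$ is $\int\operatorname{Ent}(F_z)\,d\nu$. The Gaussian logarithmic Sobolev inequality (Gross, 1975) states that $\operatorname{Ent}(F)\le\frac12\mathbb E(\|\nabla F\|_2^2/F)$.

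By (6) and Proposition 2, the mutual information is at most
$$3\gamma^2\Lambda(k)/k=3k^{1/2}\gamma^2/\Psi_{\rm NI}(k)\le3ck^{1/2},$$
and the same holds for the $Y$-arm. If separation $c_0\gamma$ were detectable, Proposition 3 with $h=4k$ would give $(576c^2+126c)k\ge2k-\log2$. This fails for small $c$, which proves Proposition 4.

For Theorem 5, take $k=\lfloor d/2\rfloor$ and note that $\Psi_\star(k)\ge3^{-3/2}\Psi_\star(d)$. ∎

### B.4 Proof of Remark 2

Our procedures are of the stated kind, so only the lower bounds need proof. Treat each queried set of records as its own server, which can only decrease $\Lambda$.

Condition on the seed and all earlier messages, and let $x=\mathbb E\|S\|_2^2=\sum_r\mathbb E\langle\psi(X_r),S\rangle$. Replace $X_r$ by an independent copy in the input of the mechanism, and call the resulting vector $S'$. Then $\langle\psi(X_r),S'\rangle$ has mean zero and second moment $x$.

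On the family above $\|\psi\|_2^2\le3k$, so both inner products are bounded by $3mk$. Applying $(\varepsilon,\delta)$-privacy to their positive and negative parts gives
$$x\le m(2\varepsilon x^{1/2}+6mk\delta).$$
Hence $x\le14mb$. The conditional covariance of $S$ is also at most $m\,\mathrm{Id}$, so it has trace at most $14t$ and operator norm at most $14a$.

The NI and SR arguments used only these bounds. In the sequential case, $S_X^TMS_Y$ is a martingale in the order of the queries. Its increment at a given query has second moment at most $14a\cdot14T$. So $\mathbb E(S_X^TMS_Y)^2\le392AT$, and Appendix B.3 applies with different constants. ∎

## C Upper Bounds - Discrete

By Proposition 1, it suffices to prove that $\mathbb P(W>0)\ge3/4$ whenever $\rho=\|\Delta\|_1$ satisfies $\rho^2\ge C\Psi_\star(d)$ for the batch design.

### C.1 Moments of a Query

Fix a query and write $L=L_G$. Put $r_k=P_X(B_k)+P_Y(B_k)$ and $v_k=16+Lr_k$.

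**Lemma 9.** *The vectors $\hat g_X\pm\hat g_Y$ are unbiased, with covariance at most $\operatorname{diag}(v_k)/\Lambda_G$. Moreover $\sum_kv_k\le18K$, and*
$$\mathbb E\omega_k\le2v_k,\qquad\mathbb P(\omega_k<v_k/4)\le32/v_k,\qquad\mathbb E(v_k/\omega_k)^2\le33v_k .$$

*Proof.* We have $w_i\le K$ and $w_i^2\le m_iw_i\le\Lambda_G$, so $w_i\le L$. The sampling covariance is therefore at most
$$\Lambda_G^{-2}\sum_im_iw_i^2\operatorname{diag}(r_k)\preceq L\operatorname{diag}(r_k)/\Lambda_G .$$
Since $w_i^2/\varepsilon_i^2\le m_iw_i$, the Laplace noise adds variance at most $16/\Lambda_G$ to each coordinate. The bound on $\sum_kv_k$ follows from $L\le K$.

As $L^2\le\Lambda_G$, the variable $L\hat r_k$ has mean $v_k-16$ and variance at most $v_k$. This gives the bound on $\mathbb E\omega_k$. The probability bound is trivial for $v_k\le32$, and otherwise follows from Chebyshev's inequality. The last bound follows from it, because $\omega_k\ge1$. ∎

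### C.2 Non-Interactive and Shared-Randomness Methods

**Step 1 (The spectrum).** Let $\Gamma=\sum_Gc_G$. For NI, $\Gamma^{1/2}=d/\Psi_{\rm NI}(d)$.

For SR, the first $d$ entries of $\lambda$ form a sum of vectors $\lambda^G$, one for each group. The vector $\lambda^G$ has at most $2K_G$ non-zero entries, each at most $\Lambda_G/K_G$. So if $K_G=2^j$ and $K_{G'}=2^{j'}$, then
$$\langle\lambda^G,\lambda^{G'}\rangle\le2\cdot2^{-|j-j'|/2}(c_Gc_{G'})^{1/2}.$$
Summing gives $\|\lambda\|_2^2\le12\Gamma$. In both cases, $\Gamma^{1/2}\ge cd/\Psi_\star(d)$.

**Step 2 (Variance).** Condition on $u$ and batch 1. Put $\delta_{Gk}=\sum_{j\in B_k}u_j\Delta_j$ and
$$\mu_G=\sum_k\frac{\delta_{Gk}^2}{\omega_{Gk}},\qquad\mu=\sum_Gc_G\mu_G,\qquad\Theta^2=\sum_{G,k}\Big(\frac{c_Gv_{Gk}}{\Lambda_G\omega_{Gk}}\Big)^2 .$$
By Lemmas 9 and 10(d), $W$ has conditional mean $\mu$ and conditional variance at most $2\mu\Theta+\Theta^2$. Lemma 9 also gives $\mathbb E\Theta^2\le594\Gamma$. Thus $\Theta\le C\Gamma^{1/2}$ with probability at least $0.99$.

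**Step 3 (Signal).** Let $\eta=0.01$ and fix $G$. For SR, Lemma 10(c) shows that each block satisfies, with probability at least $1-\sqrt2\eta$,
$$|\delta_{Gk}|\ge\eta\Big(\sum_{j\in B_k}\Delta_j^2\Big)^{1/2}\ge\eta\Big(\frac{K_G}{2d}\Big)^{1/2}\sum_{j\in B_k}|\Delta_j| .$$
By Lemma 10(b), $\sum_k|\delta_{Gk}|\ge c\rho(K_G/d)^{1/2}$ with probability at least $1-3\eta$. For NI, this inequality always holds.

By Markov's inequality, $\sum_k\omega_{Gk}\le36K_G/\eta$ with probability at least $1-\eta$. Cauchy–Schwarz then gives $\mu_G\ge c\rho^2/d$ with probability at least $1-4\eta$. Applying Lemma 10(b) across the groups, $\mu\ge c\Gamma\rho^2/d$ with probability at least $0.92$.

Together, the three steps give $\mu/\Theta\ge c\rho^2/\Psi_\star(d)$ with probability at least $0.91$. Chebyshev's inequality completes the proof.

**Step 4 (An $L_2$ version).** For Appendix D, suppose that $d\|p_X+p_Y\|_2^2\le Q$, and set $\omega\equiv1$ in $W$. The bound on the block sizes gives $\sum_kv_{Gk}^2\le(512+4Q)K_G$, so $\Theta^2\le(512+4Q)\Gamma$.

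Lemma 10(b) and (c), used as in Step 3, give $\mu\ge c\Gamma\|\Delta\|_2^2$ with probability at least $0.94$. Hence $\mathbb P(W>0)\ge3/4$ whenever $d\|\Delta\|_2^2\ge C_Q\Psi_\star(d)$, where $C_Q$ depends only on $Q$. ∎

### C.3 Interactive Method

Write $A=\Lambda(1)$, $T=\Lambda(d)$ and $\pi_j=\Pi(\hat\Delta_j/\tau_j)$. Call $j$ *good* if $\tau_j^2\ge4v_j/T$, that is, if $50\omega_j\ge v_j^{1/2}$. This always holds when $v_j\le2500$. Otherwise, by Lemma 9, it fails with probability at most $32/2500$.

By Lemma 10(b) and Markov's inequality, batch 1 therefore satisfies, with probability at least $0.96$,
$$\sum_{j\text{ good}}|\Delta_j|\ge\rho/2,\qquad\sum_j\tau_j\le CdT^{-1/2}.\tag{7}$$
Condition on such a batch.

**Step 1 (One coordinate).** Suppose $\Delta_j>0$; the negative case is symmetric. Pair the records of the two arms in batch 2.

For one pair, $\mathbb 1\{X=j\}-\mathbb 1\{Y=j\}$ is a mixture. With probability $\Delta_j$ it equals one. Otherwise it is symmetric, taking each of the values $\pm1$ with probability $p_{Y,j}(1-p_{X,j})/(1-\Delta_j)\le p_{Y,j}$.

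Write $\hat\Delta_j=B+\Xi$, where $B\ge0$ is the contribution of the pairs of the first kind. Given the kinds of all pairs, $\Xi$ is symmetric with variance at most $v_j/T$. Also $\mathbb EB=\Delta_j$, and since $L/T\le T^{-1/2}\le\tau_j$,
$$\mathbb EB^2\le\Delta_j^2+\Delta_jL/T\le\Delta_j^2+\Delta_j\tau_j .$$
By symmetry,
$$\mathbb E\pi_j=\tfrac12\,\mathbb E\big[\Pi\{(\Xi+B)/\tau_j\}-\Pi\{(\Xi-B)/\tau_j\}\big]\ge0 .$$
The bracket is at least $1\wedge(B/\tau_j)$ when $|\Xi|\le\tau_j$. For good $j$, that event has conditional probability at least $3/4$. Hence, by Cauchy–Schwarz,
$$\mathbb E\pi_j\ge\frac38\,\mathbb E\frac B{\tau_j+B}\ge\frac38\,\frac{(\mathbb EB)^2}{\mathbb E[B(\tau_j+B)]}\ge\frac38\,\frac{\Delta_j}{2\tau_j+\Delta_j}.$$

**Step 2 (Mean).** Let $Y=2\langle\tilde u,\Delta\rangle=\sum_j\Delta_j(\pi_j+u_j)$ and $\mu=\mathbb EY$. Step 1, Cauchy–Schwarz and (7) give
$$\mu\ge c\,\{\rho\wedge(\rho^2T^{1/2}/d)\}.$$
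Suppose $\rho^2\ge C_1\Psi_{\rm I}(d)=C_1d(AT)^{-1/2}$ with $C_1\ge1$. Since $\Psi_{\rm I}(d)\ge1/A$, we obtain $\mu\ge c(C_1/A)^{1/2}$.

**Step 3 (Fluctuations).** We use the following facts from Joag-Dev and Proschan (1983). The cell indicators of one record are negatively associated, as are their negatives. The property is preserved under independent unions, and under non-decreasing functions of disjoint sets of variables.

It follows that $\operatorname{Cov}(\pi_j,\pi_{j'})\le0$ for $j\ne j'$. Splitting the sum according to the sign of $\Delta_j$, we get $\operatorname{Var}Y\le3\|\Delta\|_2^2$.

If $\|\Delta\|_2\le\mu/100$, Chebyshev's inequality gives $\mathbb P(|Y|<\mu/2)\le0.002$. Otherwise Lemma 10(c), applied given $\pi$, gives $\mathbb P(|Y|<10^{-5}\mu)\le0.002$. In either case, $|\langle\tilde u,\Delta\rangle|\ge c(C_1/A)^{1/2}$ with probability at least $0.998$.

Given $\tilde u$, the estimates $\hat\delta,\hat\delta'$ are unbiased with variance at most $18/A$, by Lemma 9. For $C_1$ large, both have the correct sign with probability at least $0.98$. Thus $\mathbb P(W>0)\ge3/4$, which completes the proof of Theorem 5. ∎

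## D Continuous Case

Constants in this appendix may depend on $s,R,D$. Divide $[0,1]^D$ into $k^D$ equal cubes.

**Lower bound.** Fix a smooth non-zero function $\varphi$, compactly supported in $(0,1)^D$, with integral zero and $|\varphi|\le1$. Let $\varphi_j$ be its copy on cube $j$, rescaled in space only. Put $f_\theta=1+\sum_j\theta_j\varphi_j$, where $\|\theta\|_\infty\le\gamma\le1/2$.

The derivatives of $f_\theta-1$ of order $a\ge0$ have $L_2$-norm at most $C_a\gamma k^a$. Applying Hölder's inequality to the Fourier coefficients, the Sobolev seminorm of order $s$ is at most $C\gamma k^s$. So $f_\theta$ lies in the class when $\gamma\le ck^{-s}$.

Map a symbol $(j,\sigma)$ to a random point of cube $j$ with density proportional to $1+\sigma\varphi_j$. This turns $p_\theta$ into $f_\theta$, and multiplies $L_1$-distances by $\|\varphi\|_1$. Applied to each record, it preserves (1), (2) and the type of the protocol.

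Proposition 4 therefore gives $(\rho_\star^*)^2\ge c\{k^{-2s}\wedge\Psi_\star(k^D)\}$ for every $k$. Since $\|\cdot\|_p\ge\|\cdot\|_1$, the same bound holds in $L_p$.

**Upper bound.** We bin the data, as in Arias-Castro et al. (2018). Let $E_k$ denote averaging over the cubes, and let $f=f_X-f_Y$. Let $f_J$ be the part of $f$ with frequencies $\|l\|_\infty\le J$. For $p\in\{1,2\}$, we have $\|f-f_J\|_p\le2RJ^{-s}$.

Poincaré's inequality on each cube and Bernstein's inequality for trigonometric polynomials give
$$\|f_J-E_kf_J\|_p\le Ck^{-1}\sum_{a=1}^D\|\partial_af_J\|_p\le C(J/k)\|f_J\|_p .$$
Take $J=ck$, so that the last factor $C(J/k)$ is at most $1/2$. Since $E_k$ is a contraction,
$$\|f\|_p\le2\|E_kf\|_p+Ck^{-s}.\tag{8}$$

The binned distributions, on $d=k^D$ points, satisfy
$$\|\Delta\|_1=\|E_kf\|_1,\qquad d\|\Delta\|_2^2=\|E_kf\|_2^2,\qquad d\|p_X+p_Y\|_2^2\le4(1+R^2).$$
By (8) and Appendix C, separation $C\{k^{-s}+\ell\Psi_\star(k^D)^{1/2}\}$ is detectable. This holds in $L_1$ for every $\star$, and in $L_2$, hence in $L_p$, for NI and SR.

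If $\Psi_\star(1)\ge1$, then $\varrho_\star=1$ and the upper bound is trivial. Otherwise let $k+1$ be the least integer with $\Psi_\star((k+1)^D)\ge(k+1)^{-2s}$. Then
$$\Psi_\star(k^D)^{1/2}<k^{-s}\le2^s\varrho_\star ,$$
as required. For equal servers $\Psi_{\rm SR}\le C\Psi_{\rm I}$, so the SR test also gives the interactive $L_p$ bound. ∎

## E User-Level Privacy

**Lower bounds.** Given $Z$, a user's whole dataset now has density in $[e^{-\varepsilon},e^\varepsilon]$ relative to its unconditional law. Bessel's inequality, applied to $\xi/m^{1/2}$, gives $\|S\|_2^2\le4m\varepsilon^2$. So Lemma 8 holds with $H=0$ and $a=t=m\varepsilon^2$. The interactive and non-interactive arguments of Appendix B.3 apply with $\Lambda(1)$ and $\Lambda(k)$ both replaced by $Nm\varepsilon^2$. This gives the two terms involving $m$.

Next, change the distribution in one arm. By (1), the likelihood ratio of the transcript is a product of $N$ factors $\zeta_i\in[e^{-\varepsilon},e^\varepsilon]$. Each has mean one, since it is the likelihood ratio for changing one user. The Kullback–Leibler divergence is therefore
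$$\sum_i\mathbb E(\zeta_i-1-\log\zeta_i)\le N\varepsilon^2 .$$
Pinsker's inequality gives $N\varepsilon^2\ge c$.

For NI, take $k=\lfloor d/2\rfloor$ and let $\theta$ be uniform on $[-1/2,1/2]^k$. Balls of radius $\rho$ in the family $\{p_\theta\}$ have mass at most $(2k\rho)^k/k!\le(2e\rho)^k$. Proposition 3 with $\iota=N\varepsilon^2$ gives $N\varepsilon^2\ge c\{d\log(1/\rho)\}^{1/2}$.

**Upper bounds.** Discarding records, we may assume that $m\le2d/\rho^2$. Under the alternative, $\|\Delta\|_2^2\ge\rho^2/d$.

**Step 1 (Features).** For $B\subseteq[d]$ and $w\in[0,1]$, a user's *feature* is $\exp(\mathrm iwm^{-1/2}\#\{r:X_r\in B\})$. Its mean is $\chi_w(P(B))$, where
$$\chi_w(a)=z^m,\qquad z=1-a+ae^{\mathrm iy},\qquad y=wm^{-1/2}.$$
The function $\chi_w$ is $m^{1/2}$-Lipschitz. Also $|z|^2=1-2a(1-a)(1-\cos y)\ge1-y^2/4$, so $|\chi_w|^2\ge3/4$. Finally, $\partial_a\arg z=\sin y/|z|^2$, and the derivative of this in $y$ lies in $[1/2,3]$.

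Let $x=m^{1/2}|a-a'|$. The phase difference between $\chi_w(a)$ and $\chi_w(a')$ starts from zero at $w=0$, and grows in $w$ at a rate between $x/2$ and $3x$. Consequently
$$|\chi_w(a)-\chi_w(a')|\ge c(1\wedge x)\tag{9}$$
for a set of $w$ of measure at least $c$. When $x\le1$, (9) holds at $w=1$.

For a uniformly random set $B$, the sum $2\Delta(B)=2\sum_{j\in B}\Delta_j$ has the law of $\sum_j\sigma_j\Delta_j$ with independent random signs. By the Paley–Zygmund and Chebyshev inequalities, with probability at least $1/8$,
$$\|\Delta\|_2/4\le|\Delta(B)|\le2\|\Delta\|_2 .\tag{10}$$

**Step 2 (Testing with a list).** Given a list of $K$ features, let $\delta\in\mathbb C^K$ be the difference of their means between the arms. Each user chooses an index uniformly at random. The user publishes it, with the real and imaginary parts of that feature plus Laplace noise of scale $4/\varepsilon$.

Multiplying by $K$ and averaging over $n$ users per arm gives an unbiased estimate of $\delta$, viewed in $\mathbb R^{2K}$, with covariance at most $CK(n\varepsilon^2)^{-1}\mathrm{Id}$. Let $W$ be the inner product of two independent estimates. By Lemma 10(d), $\mathbb P(W>0)\ge0.9$ whenever
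$$\|\delta\|_2^2/K\ge CK^{1/2}/(n\varepsilon^2).\tag{11}$$

**Step 3 (Choosing the lists).** For SR, draw a sufficiently large constant number of uniform pairs $(B,w)$. By (9) and (10), $\|\delta\|_2^2/K\ge cm\rho^2/d$ with probability at least $0.9$. Then (11) and Proposition 1(ii) give the claimed bound.

For NI we use two fixed lists, whose existence follows from a random choice.

The first list has $K=\lceil Cd\rceil$ sets and $w=1$. The events (10), indexed by $\Delta$, form a class of VC dimension $O(d)$. By the uniform law of large numbers (Vershynin, 2018, Chapter 8), the sets can be chosen so that at least $K/16$ of them satisfy (10), for every $\Delta$. Hence $\|\delta\|_2^2/K\ge cm\|\Delta\|_2^2$ whenever $\|\Delta\|_2\le1/(2m^{1/2})$.

The second list has $K=\lceil Cd\log(1/\rho)\rceil$ uniform pairs $(B,w)$. Rounding to a grid gives a net of the simplex with $L_2$-radius $c_1\rho d^{-1/2}\le2c_1m^{-1/2}$ and at most $\{C/(c_1\rho)\}^d$ points. By (9), (10), Hoeffding's inequality and a union bound, with probability at least $0.9$ we have $\|\delta\|_2^2/K\ge c$ for all pairs of net points at distance at least $1/(4m^{1/2})$.

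With probability at least $0.9$, the $K\times d$ sign matrix of the sets has operator norm at most $CK^{1/2}$ (Vershynin, 2018, Chapter 4). The vector of feature means, divided by $K^{1/2}$, is then $Cm^{1/2}$-Lipschitz in $L_2$. For $c_1$ small, it follows that $\|\delta\|_2^2/K\ge c/4$ whenever $\|\Delta\|_2\ge1/(2m^{1/2})$.

Run the test (3) for each list on separate users, at level $\alpha/2$, and reject if either test rejects. By (11), the two lists require the two terms stated in Theorem 7. ∎

## F Technical Lemmata

**Lemma 10.**

*(a) Let $x,y\in\mathbb R^d$ be non-negative and non-increasing. If every partial sum of $x$ is at most $\kappa$ times that of $y$, then $\|x\|_2\le\kappa\|y\|_2$.*

*(b) Let $Y_k\ge0$ be random and $y_k\ge0$ be fixed, with $\mathbb P(Y_k<y_k)\le\eta$ for each $k$. Then $\mathbb P(\sum_kY_k<\frac12\sum_ky_k)\le2\eta$.*

*(c) If $u$ is uniform on $[-1,1]^d$ and $a\ne0$, then $\mathbb P(|\langle u,a\rangle-x|\le t)\le\sqrt2\,t/\|a\|_2$ for all $x\in\mathbb R$ and $t>0$.*

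*(d) Let $\hat\delta,\hat\delta'$ be independent, with mean $\delta$ and covariance at most $\operatorname{diag}(\sigma_k^2)$. Let $a_k\ge0$. Then $\sum_ka_k\hat\delta_k\hat\delta'_k$ has mean $\mu=\sum_ka_k\delta_k^2$ and variance at most $2\mu\Theta+\Theta^2$, where $\Theta^2=\sum_ka_k^2\sigma_k^4$.*

*Proof.* For (a), summation by parts gives $\|x\|_2^2\le\kappa\langle x,y\rangle$, and Cauchy–Schwarz finishes the argument. For (b), apply Markov's inequality to $\sum_ky_k\mathbb 1\{Y_k<y_k\}$. Part (c) restates the theorem of Ball (1986) that every hyperplane section of the unit cube has volume at most $\sqrt2$.

For (d), let $\Sigma,\Sigma'$ be the two covariances and put $M=\operatorname{diag}(a_k)$. The variance equals
$$\delta^TM(\Sigma+\Sigma')M\delta+\operatorname{tr}(M\Sigma M\Sigma')\le2\sum_ka_k^2\sigma_k^2\delta_k^2+\Theta^2 ,$$
and $a_k\sigma_k^2\le\Theta$ for every $k$. ∎
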